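\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\title{The one-term relation on all pages of the\\ Vassiliev spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theoremmain}{Theorem \ref{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\V{{\mathbb V}}
\newcommand\B{{\mathbb B}}
\newcommand\Sph{{\mathbb S}}
\newcommand\bK{{\mathbf K}}
\newcommand\bL{{\mathbf L}}
\newcommand\bM{{\mathbf M}}
\newcommand\bN{{\mathbf N}}
\newcommand\FF{{\mathcal F}}
\newcommand\ZZ{{\mathcal Z}}
\newcommand\TD{{\mathcal{TD}}}
\newcommand\TstD{{\mathcal T_*\mathcal D}}
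\newcommand\TdstD{{\mathcal T^*_*\mathcal D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\def\nbox{\quad$\Box$}
\numberwithin{equation}{section}

\begin{document}
\maketitle \sloppy

{\footnotesize
\begin{abstract}
V.~Tourtchine split the first term of the Vassiliev spectral sequence for long knots modulo immersions into a knot factor and a factor coming from $\Omega^2S^{d-1}$, and raised the same problem for the higher terms. We show that his map commutes with all higher differentials, for all $d\geq3$.

The splitting holds for the filtered stable homotopy types of the resolved discriminants. It gives an isomorphism of Hopf algebras on every page over any field, and a formula for every page with arbitrary coefficients.
\end{abstract}
}

\section{Introduction}
\subsection{Chord diagrams. The one-term relation}
Chord diagrams modulo the four-term relations form a bialgebra $\mathcal B$. Setting to zero the diagrams with an isolated chord (the one-term relation) gives the bialgebra $\mathcal B_0$ of the theory of finite type knot invariants~\cite{BN}. Only one polynomial generator is lost in this passage:
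\begin{equation}\label{chords}
\mathcal B\simeq\mathcal B_0\otimes\Z[\Theta].
\end{equation}

Fix $d\geq3$, and let $e$ be the last basis vector of $\R^d$. Let $Emb_d$ be the space of embeddings $\R\to\R^d$ equal to $t\mapsto te$ for large $|t|$. Let $Emb_d^+$ be the homotopy fiber of its inclusion into the corresponding space of immersions. A counterpart of~\eqref{chords} for spaces is due to D.~Sinha~\cite{Si}:
\begin{equation}\label{sinha}
Emb_d^+\simeq Emb_d\times\Omega^2S^{d-1}.
\end{equation}

\subsection{Theorem of V.~Tourtchine. Higher differentials}
Each space in~\eqref{sinha} can be presented as the complement of a discriminant in an affine function space. V.~Vassiliev's method~\cite{V1,V2} resolves the discriminant and filters the resolution by complexity, which gives a spectral sequence $E_r^{p,q}$. For $Emb_d$, $Emb_d^+$ and $\Omega^2S^{d-1}$ the first terms are the homology of complexes of diagrams, denoted in~\cite{T} by $\TstD$, $\TdstD$ and $\ZZ$. The second of these is quasi-isomorphic to the complex $\TD$ obtained from $\TstD$ by discarding the strata of non-immersions. For $d\geq4$ one has $H(\ZZ)\simeq H^*(\Omega^2S^{d-1})$.

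The main theorem of~\cite{T} extends~\eqref{chords} to a quasi-isomorphism of differential bialgebras
\begin{equation}\label{tourtchine}
\TstD\otimes\ZZ\longrightarrow\TdstD\simeq\TD .
\end{equation}
In~\cite[Section~10]{T} it is suggested that all the terms $E_r$ should split in the same way. The problem is left open there for lack of a morphism of spectral sequences. The equivalence~\eqref{sinha} does not by itself provide one, since the spectral sequence is built from the filtered discriminant and not from its complement.

Later work concerns degeneration. Over $\Q$ the higher differentials for $Emb_d$ vanish, by P.~Lambrechts, V.~Turchin and I.~Voli\'c~\cite{LTV} for $d\geq4$ and by S.~Moriya~\cite{Mo} for $d=3$. This does not extend to all coefficients. A computer-assisted calculation of A.~Marino and P.~Salvatore~\cite{MS} in Sinha's spectral sequence, combined with~\cite{Mo}, shows that Vassiliev's sequence for $Emb_3$ has a non-zero differential modulo~$2$. So the problem cannot be settled by proving degeneration. We use none of these results.

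We attach to each of the three spaces a filtered spectrum $\V_0\to\V_1\to\cdots$. Up to a suspension and a sphere summand, $\V_n$ is the compactified $n$-th term of the resolved discriminant. Here is a short form of our result.

\begin{theoremmain}
For every $d\geq3$ the map~\eqref{tourtchine} is induced by an equivalence of filtered spectra
$$
\V(Emb_d)\wedge\V(\Omega^2S^{d-1})\simeq\V(Emb_d^+)
$$
that respects products and coproducts. Over any field, and for all $1\leq r\leq\infty$, it gives an isomorphism of differential Hopf algebras
$E_r(Emb_d)\otimes H(\ZZ)\simeq E_r(Emb_d^+)$.\nbox
\end{theoremmain}

\subsection{Main results}
The full statement in Section~\ref{s5} also describes every page with coefficients in any abelian group. Its proof does not assume that~\eqref{tourtchine} is a quasi-isomorphism, and so proves this again. We first make Vassiliev's construction functorial and homotopy invariant (Sections~\ref{s2}--\ref{s4}). Then we lift~\eqref{sinha} to a homotopy equivalence of the entire function spaces that controls singularities and their complexity (Theorem~\ref{phi}). Propositions~\ref{hopf} and~\ref{first} show that the bialgebra structure on diagrams persists on all pages and corresponds to the cup product and concatenation of knots; such a compatibility was conjectured in~\cite{T1}. Some consequences are collected in Section~\ref{s11}.

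Several ideas are borrowed. The secant map comes from Sinha's proof of~\eqref{sinha}, and P.~Salvatore~\cite{Sa} used its cosimplicial form to map $Emb_d^+$ to $\Omega^2S^{d-1}$. The formalism of Section~\ref{s3} is the bivariant theory of W.~Fulton and R.~MacPherson~\cite{FM}; see~\cite{RW} for another functorial treatment of discriminants. Proposition~\ref{loops} is a form of V.~Snaith's splitting~\cite{Sn}, whose relation to discriminants is due to Vassiliev~\cite{V2}. We include a proof because we need the filtered statement and the case $d=3$.

\section{Function spaces and their discriminants}\label{s2}
The following notion records the data that enter Vassiliev's construction.

\begin{definition}\label{family}{\rm
A {\it family} $\bM=(M,S,c)$ consists of a metrizable space $M$ (the {\it base}), a closed subset $S\subset M\times Y$ with $Y$ compact metrizable, and an integer $c(T)$ (the {\it complexity}) for each finite subset $T$ of each fiber $S_m$. We require:

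1) $c(\emptyset)=0$, \ $c(T)\leq c(T\cup T')\leq c(T)+c(T')$, \ and $|T|\leq c(T)^2$;

2) for each $k$, the function $c(\{y_1,\dots,y_k\})$, $y_i\in S_m$, is lower semicontinuous in $(m,y_1,\dots,y_k)$.

The {\it complement} of $\bM$ is the open set $U(\bM)=\{m: S_m=\emptyset\}$.

A {\it morphism} $\bM\to\bM'$ is a continuous map $\phi\colon M\to M'$ together with a continuous map $\alpha\colon\phi^*S'\to S$ over $M$ such that $c(\alpha(T))\leq c'(T)$.\nbox}
\end{definition}

A family can be pulled back along any map from a metrizable space to its base, and the pullback has a morphism to it. In particular we have $\bM\times[0,1]$, and hence homotopies of morphisms. The product $\bM\times\bM'$ has base $M\times M'$, fibers $S_m\sqcup S'_{m'}$, and complexity $c+c'$. Subadditivity of complexity makes it a categorical product.

Let $(Y,\infty)$ be a pointed compact metrizable space, and let $\FF$ be a closed subspace of the Banach space of continuous real functions on $Y$ vanishing at $\infty$. Put
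$$
M=e+\FF\otimes\R^d,\qquad S_F=F^{-1}(0),\qquad c(T)=\dim\FF|_T .
$$
If $|T|\leq c(T)^2$ for all finite $T\subset Y\setminus\{\infty\}$, this is a family, since the rank of a matrix is lower semicontinuous. We call it {\it linear}. A product of linear families is isomorphic to the linear family given by $\FF\oplus\FF'$ on $Y\vee Y'$.

A hat will denote one-point compactification. Let $X$ be the plane with coordinates $(t,a)$, and let $A$ be the half-plane $a\geq0$. The {\it shadow} of $(t,a)$ is the segment $[t,t+\max(a,0)]$. Consider the condition
\begin{equation}\label{mean}
F(t,a)=\frac1a\int_t^{t+a}F(s,0)\,ds\qquad\text{for }a>0.
\end{equation}
We need three linear families.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Family & $\bK$ & $\bK^+$ & $\bL$\\
\hline
$Y$ & $\hat A$ & $\hat X$ & $\hat X$\\
\hline
Functions & satisfying \eqref{mean} & satisfying \eqref{mean} & all\\
\hline
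Complement & $Emb_d$ & $Emb_d^+$ & $\Omega^2S^{d-1}$\\
\hline
Complex of diagrams & $\TstD$ & $\TdstD$ & $\ZZ$\\
\hline
\end{tabular}
\end{center}

An element $F$ of the base of $\bK$ (resp. $\bK^+$) is determined by its restriction to $a=0$ (resp. $a\leq0$). This restriction is an arbitrary continuous map tending to $e$ at infinity, because the mean value of such a map on a long or remote segment is close to $e$.

If $f'(t)=F(t,0)$, then $F(t,a)=(f(t+a)-f(t))/a$ for $a>0$. So a zero with $a>0$ is a self-intersection of $f$, and a zero with $a=0$ is a singular point of $f$. For $a<0$ we read $F(-,a)$ as the velocity of an intermediate curve in a homotopy from $f$ to the straight line. In the language of~\cite{T}, these three kinds of zeros are {\it chords}, {\it bottom asterisks} and {\it top asterisks}.

In $\bK$ and $\bK^+$, the number $c(T)$ counts the asterisks and the edges of a spanning forest of the graph of chords. This is Vassiliev's complexity. A graph whose spanning forest has $r$ edges has at most $r(r+1)/2$ edges, so $|T|\leq c(T)^2$. In $\bL$ we have $c(T)=|T|$.

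\begin{lemma}\label{complements}
The complements of $\bK$, $\bK^+$, $\bL$ are weakly equivalent to the spaces in the table.\nbox
\end{lemma}

\noindent{\bf Proof:} We have $U(\bL)=\Omega^2(\R^d\setminus0)$. The space $Emb_d^+$ is open in the affine space of smooth maps $g\colon[0,1]\times\R\to\R^d$ with $g(s,t)=te$ for $s=1$ and for large $|t|$. Send $g$ to the function given for $a\leq0$ by $F(t,a)=\partial_tg(-a/(1-a),t)$. The preimage of $U(\bK^+)$ is $Emb_d^+$. The image is dense, since a compactly supported function can be given zero integral on each line $a=\mathrm{const}$ by a uniformly small change. By a theorem of R.~Palais~\cite{P}, a continuous linear map of locally convex spaces with dense image is a weak equivalence over each open set. The case of $\bK$ is the same.\nbox

\medskip

Restriction to $A$ is a morphism $\bK^+\to\bK$, with $\alpha$ the inclusion of zero sets. Forgetting~\eqref{mean} is a morphism $\bK^+\to\bL$, with $\alpha$ the identity, because $c(T)\leq|T|$. We call it the {\it secant map}. Together they define
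\begin{equation}\label{defphi}
\Phi\colon\bK^+\longrightarrow\bK\times\bL .
\end{equation}

\section{Resolved discriminant as a filtered spectrum}\label{s3}
We use the six operations for sheaves of spectra on locally compact Hausdorff spaces~\cite{Vo}. For the statements about spectral sequences, complexes of abelian sheaves would suffice. Let $\Sph$ be the sphere spectrum. For a map $q\colon C\to M$ of locally compact Hausdorff spaces put
$$
\B(C/M)=\mathrm{Map}(q_!\Sph_C,\Sph_M).
$$
Equivalently, this is the spectrum of sections of $q^!\Sph_M$. We need the following standard properties.

\begin{itemize}
\item[(B1)] $\B$ has pushforwards for proper maps over $M$, pullbacks for arbitrary changes of base, and external products. These operations are compatible with each other. A closed subset $C'\subset C$ gives a cofiber sequence $\B(C'/M)\to\B(C/M)\to\B((C\setminus C')/M)$.
\item[(B2)] If $Q$ is compact and contractible, then $\B(C/M)\to\B((C\times Q)/(M\times Q))$ is an equivalence. Indeed, pullback of sheaves along $M\times Q\to M$ is fully faithful.
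\item[(B3)] $\B(C/(\R^N\times M))\simeq\Sigma^{-N}\B(C/M)$, compatibly with (B1). If $\hat C$ is a finite polyhedron, then $\B(C/\mathrm{pt})\simeq\Sigma^\infty\hat C$.
\item[(B4)] If $q$ is a smooth map of manifolds, then $q^!\Sph_M$ is the local system of spheres of the virtual bundle $TC-q^*TM$. For a smooth change of base transversal to $q$, the pullback on $\B$ is the pullback of sections of this local system.
\end{itemize}

If $M$ is not locally compact, but $C$ is locally compact over each compact $Q\subset M$, we set
$$
\B(C/M)=\holim_{Q\subset M}\B(C|_Q/Q).
$$
For locally compact $M$ this agrees with the first definition, because compact and relatively compact open subsets are mutually cofinal. Property (B1) passes to the limit.

\begin{definition}{\rm
For a family $\bM$, let $C_n$ be the space of pairs $(m,\mu)$, where $\mu$ is a non-negative measure with finite support in $S_m$ and $c(\supp\mu)\leq n$. The zero measure is allowed, and measures on $Y$ carry the weak topology. Put $C_n^\circ=C_n\setminus C_{n-1}$ and
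$\V_n(\bM)=\B(C_n/M)$.\nbox}
\end{definition}

A measure in $C_n$ has at most $n^2$ atoms. So any convergent sequence of such measures has a subsequence along which the atoms and their weights converge. By Definition~\ref{family} it follows that $C_n$ is closed in the product of $M$ and the locally compact space of finite measures on $Y$. Thus the $\V_n(\bM)$ form a filtered spectrum $\V(\bM)$, with $\V_{-1}=0$ and $\V_n/\V_{n-1}=\B(C_n^\circ/M)$. For an abelian group $G$ it has a spectral sequence with
$$
E_1^{p,q}(\bM;G)=H_{-p-q}(\V_{-p}/\V_{-p-1};G),\qquad d_r\colon E_r^{p,q}\to E_r^{p+r,q-r+1}.
$$
The smash product of filtered spectra is $(\V\wedge\V')_n=\hocolim_{i+j\leq n}\V_i\wedge\V'_j$. Its associated graded is the smash product of the associated graded spectra.

\begin{proposition}\label{functor}
$\V$ is a contravariant functor that takes homotopic morphisms to homotopic maps of filtered spectra. There are natural associative, commutative and unital products
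\begin{equation}\label{ext}
\V(\bM)\wedge\V(\bM')\longrightarrow\V(\bM\times\bM'),
\end{equation}
and natural {\rm linking maps} $H_{-*}(\V_n(\bM);G)\to H^*(U(\bM);G)$ compatible with products.\nbox
\end{proposition}

\noindent{\bf Proof:} For a morphism $(\phi,\alpha)$, pushforward of measures by $\alpha$ gives maps $\phi^*C'_n\to C_n$. They are continuous by the subsequence argument above, and proper because they preserve total mass. Pullback followed by pushforward gives $\V(\bM')\to\V(\bM)$. By (B2) the projection $\bM\times[0,1]\to\bM$ induces an equivalence, which proves homotopy invariance. The products come from (B1) and the closed inclusions $C_i(\bM)\times C_j(\bM')\subset C_{i+j}(\bM\times\bM')$. Finally, over $U=U(\bM)$ we have $C_n|_U=U$. The linking map is restriction to $\B(U/U)$, followed by the comparison map from sheaf cohomology to singular cohomology.\nbox

\section{Finite-dimensional models}\label{s4}
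We now check that for $\bK$, $\bK^+$, $\bL$ we have obtained Vassiliev's spectral sequences.

\begin{definition}{\rm
A {\it model of order $n$} of a linear family is a finite-dimensional affine subspace $\Gamma\subset M$ such that $\Gamma$ and $M$ have the same image in $(\R^d)^T$ for every finite $T\subset Y\setminus\{\infty\}$ with $c(T)\leq n$.\nbox}
\end{definition}

For $\bL$, identify $X$ with $\C$. The maps
\begin{equation}\label{modelL}
F(z)=e+P(z)/(1+|z|^2)^n,\qquad \deg P\leq2n-1,
\end{equation}
with $P$ an $\R^d$-valued polynomial in two real variables, form a model of order $n$.

For $\bK^+$, take an odd $\ell$, put $\theta(\tau)=\tau+\tau^\ell$, and consider the maps given for $a\leq0$ by
\begin{equation}\label{modelK}
F(\theta(\tau),a)=e+\frac{P(\tau,a)}{\theta'(\tau)(1-a)^\ell},
\end{equation}
where $P$ has degree at most $\ell-2$ in each variable. For $\bK$ put $a=0$. The underlying curve is $f(\theta(\tau))=\theta(\tau)e+\int_0^\tau P(s,0)\,ds$. These are the polynomial curves with fixed leading term used in~\cite{V1}, reparametrized. If $\ell$ is large compared with $n$, we get models of order $n$. Indeed, Hermite interpolation prescribes the $1$-jets of $f$, up to a translation, at the ends of the shadows of $T$. Adding a multiple of $a$ to $P$ then prescribes the values on $T\setminus A$.

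Over these {\it polynomial models} the spaces $C_k$ are locally compact and semialgebraic, since a measure with a bounded number of atoms is determined by finitely many moments. Hence $\hat C_k$ and $\hat C_k^\circ$ are finite polyhedra.

\begin{proposition}\label{model}
If $\Gamma$ is a model of order $n$, then $\V_k(\bM)\to\V_k(\bM|_\Gamma)$ is an equivalence for all $k\leq n$.\nbox
\end{proposition}

\noindent{\bf Proof:} Give the vector space $\vec\Gamma$ parallel to $\Gamma$ a Euclidean norm, and choose a closed complement $M''$ of it, so that $M=\Gamma\times M''$. In a Banach space the closed convex hull of a compact set is compact. Hence $\V(\bM)$ is the limit of the $\V(\bM|_{\Gamma\times Q})$ over compact convex sets $Q\subset M''$ containing $0$. By (B1)--(B3), it suffices to find for $k\leq n$ a homeomorphism over $Q$
$$
C_k^\circ|_\Gamma\times Q\;\cong\;C_k^\circ|_{\Gamma\times Q}.
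$$
For $v\in Q$ and $c(\supp\mu)=k$, let $\lambda_\mu(v)$ be the shortest vector in $\vec\Gamma$ such that $v+\lambda_\mu(v)$ vanishes on $\supp\mu$. It exists because $\Gamma$ is a model. The map $((F,\mu),v)\mapsto(F+\lambda_\mu(v)+v,\mu)$ is the required homeomorphism, provided that $\lambda$ is continuous.

Let $\mu_i\to\mu$, all supports having complexity $k$. Choose $T\subset\supp\mu$ with $|T|=c(T)=k$, and $k$-element sets $T_i\subset\supp\mu_i$ converging to $T$. For large $i$ we have $c(T_i)=k$, so a function in $\FF$ vanishes on $\supp\mu_i$ as soon as it vanishes on $T_i$. Thus $\lambda_{\mu_i}(v)$ is the shortest solution of a system of $kd$ independent linear equations. These systems converge to the independent system given by $T$, so their shortest solutions converge.\nbox

\medskip

Let $\Gamma$ be a polynomial model of order $n$ and dimension $N$. The pairs $(F,\mu)\in C_k|_\Gamma$ with $\mu$ a probability measure form the $k$-th term $\sigma_k$ of Vassiliev's simplicial resolution, and $C_k\setminus C_0=\sigma_k\times(0,\infty)$. The term $\V_0=\Sph$ splits off by restriction to the non-singular point $e$. So (B3) gives, compatibly with $k\leq n$,
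\begin{equation}\label{classical}
\V_k(\bM)\simeq\Sph\vee\Sigma^{1-N}\Sigma^\infty\hat\sigma_k .
\end{equation}
Each group $E_r^{p,q}$ with $r$ finite involves only finitely many terms of the filtration. Therefore $E_r(\bM;G)$ is the stable Vassiliev spectral sequence, with the unit added in bidegree $(0,0)$. On $U(\bM)\cap\Gamma$ the linking map is Alexander duality. For $Emb_d^+$ the construction is only outlined in~\cite{T}; Proposition~\ref{model} shows that the choice of models is immaterial. From now on we also write $\V(Emb_d)$ for $\V(\bK)$, and similarly for the other two spaces.

\begin{lemma}\label{kunneth}
The map~\eqref{ext} is an equivalence if $\bM$ and $\bM'$ are finite products of copies of $\bK$, $\bK^+$, $\bL$.\nbox
\end{lemma}

\noindent{\bf Proof:} A product of models of order $n$ is a model of order $n$, so we may restrict to products of polynomial models. There the assertion follows on graded pieces from (B3) and the homeomorphism
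$C_n^\circ(\bM\times\bM')=\coprod_{i+j=n}C_i^\circ(\bM)\times C_j^\circ(\bM')$.\nbox

\section{Main result}\label{s5}
Let $B_k$ be the space of unordered configurations of $k$ points in the plane, and let $\xi_k$ be its $k$-dimensional permutation bundle. Denote by $W_k$ the Thom space of $(d-3)\xi_k$, with $W_0=S^0$, and by $W_k^\vee$ its Spanier--Whitehead dual.

\begin{theorem}\label{main}
Let $d\geq3$. The morphism~\eqref{defphi} induces an equivalence of filtered spectra
$$
\Phi^*\colon\V(Emb_d)\wedge\V(\Omega^2S^{d-1})\longrightarrow\V(Emb_d^+).
$$
It is an isomorphism of bialgebras in the homotopy category of filtered spectra, it commutes with the linking maps, and on diagrams it is the map~\eqref{tourtchine}. Moreover:

{\rm(i)} There are equivalences, compatible with the filtration,
$$
\V_n(Emb_d^+)\simeq\bigvee_{k=0}^n\V_{n-k}(Emb_d)\wedge W_k^\vee .
$$

{\rm(ii)} Over any field and for $1\leq r\leq\infty$, the map $\Phi^*$ gives an isomorphism of differential Hopf algebras
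$$
\bigl(E_r(Emb_d)\otimes H(\ZZ),\,d_r\otimes1\bigr)\simeq\bigl(E_r(Emb_d^+),\,d_r\bigr).
$$

{\rm(iii)} For any abelian group $G$ and $1\leq r\leq\infty$, there are isomorphisms
$$
E_r^{p,q}(Emb_d^+;G)\simeq\bigoplus_{k,m}E_r^{p+k,\,q-k-m}\bigl(Emb_d;\tilde H^m(W_k;G)\bigr)
$$
commuting with the differentials.\nbox
\end{theorem}

The bialgebra structures are defined in the next section. The theorem will follow from Theorem~\ref{phi} and Propositions~\ref{hopf}, \ref{loops} and~\ref{first}.

\section{Product and coproduct}\label{s6}
The product will be induced by the diagonal. For the coproduct we must concatenate singular curves without creating new singularities.

Let $\bM$ be $\bK$, $\bK^+$ or $\bL$. Write its elements as $F=e+\Lambda v$. Here $v$ is the restriction of $F-e$ to the line $a=0$, the half-plane $a\leq0$, or the whole plane, respectively. The operator $\Lambda$ is extension by~\eqref{mean} in the first two cases and the identity in the third. Let $X_R$ be the open set of points whose shadow lies in $(-R,R)$. Fix a continuous $\rho\colon\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

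Given $F_i=e+\Lambda v_i$ and numbers $R_i>0$, $b_i$, for $1\leq i\leq k$, put
$$
w_i(t,a)=\rho(t/R_i)v_i(t,a),\qquad J_i=[b_i-2R_i,\,b_i+2R_i].
$$
Call these numbers {\it admissible} if

(a) $\Lambda|v_i|<1$ outside $X_{R_i}$, for every $i$;

(b) $\min J_j-\max J_i>\sum_{l=i}^j\int|w_l(t,0)|\,dt$ for all $i<j$.

\noindent For admissible numbers define
\begin{equation}\label{concat}
F(t,a)=e+\sum_i(\Lambda w_i)(t-b_i,a).
\end{equation}
Then
\begin{equation}\label{star}
F(t,a)=F_i(t-b_i,a)\ \text{ if }(t-b_i,a)\in X_{R_i},\qquad |F-e|<1\ \text{ elsewhere.}
\end{equation}
Indeed, in $\bL$ at most one summand of~\eqref{concat} is non-zero at any point, and (a) applies. In $\bK$ and $\bK^+$ the same holds at points whose shadow meets at most one of the $J_i$. If the shadow meets exactly $J_i,\dots,J_j$ with $i<j$, then (b) bounds the mean value.

By~\eqref{star}, the zero set of $F$ is the union of translates of the zero sets of the $F_i$. Different parts have disjoint shadows, so complexity is additive. Hence a continuous choice of admissible numbers defines a morphism $\#_k\colon\bM^k\to\bM$. On long knots the cut-offs have no effect once the $R_i$ are large, so this extends the usual concatenation.

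\begin{lemma}\label{monoid}
The morphism $\#_k$ exists and is unique up to homotopy. The operation $\#_2$ makes $\bK$, $\bK^+$, $\bL$ monoids in the homotopy category of families, and $\Phi$ is a homomorphism.\nbox
\end{lemma}

\noindent{\bf Proof:} Condition (a) survives an increase of $R_i$, and one value of $R_i$ serves a whole neighborhood of a given $v_i$. A partition of unity gives continuous $R_i$, and (b) is then arranged by spreading the $b_i$ apart. To connect two choices, replace $b_i$ by $b_i+iL$ in both, letting $L$ grow from $0$ to a sufficiently large continuous function. After that the linear interpolation between the choices is admissible. This argument works equally when the $F_i$ and the numbers depend on any metrizable parameter space.

For $k=1$ take $b_1=0$ and deform $\rho$ linearly to $1$. The zeros do not change, so $\#_1\simeq\mathrm{id}$. Both $\#_2(F,e)$ and $\#_2(e,F)$ are instances of $\#_1(F)$, so $e$ is a unit.

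In $\#_2(\#_2(F_1,F_2),F_3)$ choose the outer $R_1$ so large that $[-R_1,R_1]$ contains the two inner intervals. The result is~\eqref{concat} for $k=3$, and its numbers are admissible. The other bracketing is treated in the same way. This proves associativity.

Numbers admissible in $\bK^+$ are admissible for the images in $\bK$ and $\bL$, since $|\Lambda v|\leq\Lambda|v|$. Restriction to $A$ commutes with~\eqref{concat}. Concatenating in $\bK^+$ and concatenating in $\bL$ give two functions that both satisfy~\eqref{star}. This condition is convex in $F$, so the segment between them is a homotopy of morphisms.\nbox

\begin{proposition}\label{hopf}
The diagonal and $\#_2$ make $\V(\bK)$, $\V(\bK^+)$, $\V(\bL)$ commutative bialgebras in the homotopy category of filtered spectra, and $\Phi^*$ is a map of bialgebras. Over a field every page is a differential Hopf algebra. The linking maps carry these operations to the cup product and to the pullback by concatenation.\nbox
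\end{proposition}

\noindent{\bf Proof:} A monoid in a category with finite products is a cocommutative bialgebra with respect to the diagonal. Apply Proposition~\ref{functor} and Lemmas~\ref{kunneth} and~\ref{monoid}. Over a field, the spectral sequence of a tensor product of filtered complexes is the tensor product of their spectral sequences. So the pages are differential bialgebras. They are connected for the grading by complexity, and therefore have antipodes.\nbox

\section{Equivalence $\Phi\colon\bK^+\to\bK\times\bL$}\label{s7}

\begin{theorem}\label{phi}
The morphism $\Phi$ is a homotopy equivalence of families.\nbox
\end{theorem}

\noindent{\bf Proof:} Let $Y$ be $\hat X$ or $\hat A\vee\hat X$. In the first case regard $\hat A$ as a subspace of $Y$ in the given way, and in the second case as the first wedge summand. Let $\bK[Y]$ be the linear family of all functions on $Y$ that satisfy~\eqref{mean} on this copy of $A$. Then
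$$
\bK[\hat X]=\bK^+,\qquad\bK[\hat A\vee\hat X]=\bK\times\bL .
$$

A continuous map $h\colon Y\to Y'$ that is the identity on $\hat A$ defines a morphism $\bK[Y']\to\bK[Y]$. It sends $F$ to $F\circ h$, and $\alpha$ is the restriction of $h$ to the zeros of $F\circ h$. The inequality $c(h(T))\leq c(T)$ holds because composition with $h$ embeds $\FF'|_{h(T)}$ into $\FF|_T$. In the same way, a homotopy fixed on $\hat A$ defines a homotopy of morphisms.

The morphism $\Phi$ corresponds to the map $\nabla\colon\hat A\vee\hat X\to\hat X$ given by the inclusion and the identity. Since $\hat A$ is a closed disc, $\nabla$ is a homotopy equivalence. Both its source and its target form CW pairs with $\hat A$, and $\nabla$ is the identity on $\hat A$. Such a map is a homotopy equivalence relative to $\hat A$~\cite[Proposition~0.19]{H}. Its inverse and the two homotopies give an inverse of $\Phi$ and the required homotopies of morphisms.\nbox

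\section{Filtration for $\Omega^2S^{d-1}$}\label{s8}

\begin{proposition}\label{loops}
There is an equivalence of filtered spectra $\V_n(\bL)\simeq\bigvee_{k\leq n}W_k^\vee$. In particular $E_r(\bL;G)=E_1(\bL;G)$ for all $r$ and $G$.\nbox
\end{proposition}

\noindent{\bf Proof:} Write $\R^d=\C\oplus\R^{d-2}$. Since $d\geq3$, the vector $e$ lies in the second summand. For $k\geq1$ let $N_k$ be the total space of $(d-2)\xi_k$. Its points are configurations $\{z_1,\dots,z_k\}\subset\C$ with labels $u_i\in\R^{d-2}$. Put $p(z)=\prod(z-z_i)$, and assign to such a point the function
$$
F(z)=(1+|z|^2)^{-k}\Bigl(p(z),\ |p(z)|^2e+\sum_iu_i\prod_{j\neq i}|z-z_j|^2\Bigr).
$$
This is a smooth map from $N_k$ to the model $\Gamma$ of order $k$ given by~\eqref{modelL}. Let $\bN_k$ be the pullback of $\bL$, and let $\bN_0$ be the non-singular point $e$.

The zeros of $F$ are the $z_i$ with $u_i=0$. So $C_n(\bN_k)=C_k(\bN_k)$ for $n\geq k$, and we obtain compatible maps
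$$
\V_n(\bL)\to\V_n(\bN_k)\to\B(C_k^\circ(\bN_k)/N_k),\qquad n\geq k.
$$
They form a filtered map whose target is zero for $n<k$. It suffices to identify the last spectrum with $W_k^\vee$ and to show that this map is an equivalence on the $k$-th graded piece. The sum of these maps over $k$, which is finite in each filtration degree, is then an equivalence on all graded pieces.

Let $\tilde B_k$ be the manifold of configurations $T\in B_k$ with positive weights. Then $C_k^\circ(\bL|_\Gamma)$ is cut out in $\Gamma\times\tilde B_k$ by the equations $F|_T=0$. It is an affine bundle over $\tilde B_k$. In $N_k\times\tilde B_k$ the same equations cut out $C_k^\circ(\bN_k)=\{u_i=0,\ T=\{z_i\}\}$, a copy of $\tilde B_k$. They are still regular there. Indeed, moving the points of $T$ varies the $\C$-components arbitrarily, since $p'(z_i)\neq0$, and moving the $u_i$ varies only the other components, and does so arbitrarily.

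Thus the change of base $N_k\to\Gamma$ is transversal, and $C_k^\circ(\bN_k)\to C_k^\circ(\bL|_\Gamma)$ is a homotopy equivalence. By (B4) the pullback on $\B$ is an equivalence. The virtual bundle in (B4) is $\xi_k-(d-2)\xi_k=-(d-3)\xi_k$ over $\tilde B_k\simeq B_k$, and the corresponding spectrum of sections is $W_k^\vee$.\nbox

\section{First term of the spectral sequences}\label{s9}
We recall how diagrams describe $E_1$; see~\cite{V1,V2} and~\cite[Sections~3--5]{T}. In $\bK$ and $\bK^+$, the {\it active points} of $T$ are the ends of the shadows of its elements. In $\bL$ they are the $t$-coordinates of its elements, and all elements count as top asterisks. Let $j(T)$ be the number of active points plus the number of top asterisks, and extend $j$ additively to products of families. This function is monotone and lower semicontinuous. So it filters $C_n^\circ$ by closed subsets; this is the auxiliary filtration. The homeomorphism in Proposition~\ref{model} does not change measures, so the layers of this filtration can also be computed in models.

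A diagram $D$ is the combinatorial type of a set $T$ with $|T|=c(T)=n$. The measures with support of type $D$ form an open cell $O_D$. Its coordinates are the active points, the $a$-coordinates of the top asterisks, and the $n$ weights. The $nd$ equations $F|_T=0$ in $M\times O_D$ define a closed subset $P_D$ of the corresponding layer.

Pull back the Thom class of $0\in\R^{nd}$ by these equations, and multiply by the fundamental class of $O_D$. This gives a class $[D]$ in $\B(P_D/M)$ of cohomological degree $n(d-1)-j$. In a model it is the fundamental class of the manifold $P_D$. Its sign is fixed by an orienting monomial, that is, by ordering the $j$ position coordinates and the $n$ points of $T$, each point carrying its weight and its $d$ equations. The classes $[D]$ span the first term of the auxiliary spectral sequence, which is the complex of diagrams. For each $n$ this term lies on one line, and its homology is $E_1$.

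The complex $\ZZ$ has a basis $\langle Z_{k_1},\dots,Z_{k_l}\rangle$ of diagrams with $l$ active points carrying $k_1,\dots,k_l$ top asterisks. The diagram $Z_k$ is oriented by $t(\alpha_1a_1)\cdots(\alpha_ka_k)$, where $a_1<\dots<a_k$ and $\alpha_i$ stands for the $i$-th asterisk. Let $IZ_k$ be the sum, over $0\leq i\leq k$, of the following diagrams. The last $i$ asterisks of $Z_k$ are replaced by chords to new active points $t_1<\dots<t_i$ on the right, and $t_s$ replaces $a_{k-i+s}$ in the monomial. The map~\eqref{tourtchine}, constructed in~\cite[Sections~7--8]{T}, is
\begin{equation}\label{formula}
D\otimes\langle Z_{k_1},\dots,Z_{k_l}\rangle\longmapsto D*\langle IZ_{k_1},\dots,IZ_{k_l}\rangle .
\end{equation}
Here $*$ is the shuffle product, and $\langle\ \rangle$ is the sum of those shuffles that keep the leftmost points in the given order.

\begin{proposition}\label{first}
On the complexes of diagrams, the diagonal induces the shuffle product, $\#_2$ induces the coconcatenation coproduct, and $\Phi$ induces~\eqref{formula}.\nbox
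\end{proposition}

\noindent{\bf Proof:} A morphism whose map $\alpha$ does not increase $j$ acts on the auxiliary spectral sequences. To find the image of $[D]$, one pulls it back, restricts to the open set where $\alpha$ lowers neither $c$ nor $j$, and pushes forward. The construction of $[D]$ commutes with arbitrary changes of base, with products, and with fiberwise open embeddings. So it is enough to follow the cells, their coordinates and their equations.

For the diagonal, $j(T_1\cup T_2)\leq j(T_1)+j(T_2)$, with equality exactly when no active point is shared. Complexity is then additive. This open part of $O_{D_1}\times O_{D_2}$ is a disjoint union of cells, one for each shuffle, and the orienting monomials are multiplied. We get $D_1*D_2$.

Concatenation preserves $c$ and $j$. By~\eqref{star}, the pullback of $P_D$ is a disjoint union over the cuts of $D$ into a left part $D_1$ and a right part $D_2$. Near each piece, translation by $b_1$ and $b_2$ identifies the coordinates and equations of $D$ with those of $D_1$ and $D_2$. We get $\sum D_1\otimes D_2$.

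The morphism $\bK^+\to\bK$ gives the inclusion $\TstD\subset\TdstD$. Finally consider the secant map. A point $(t,a)$ contributes the active point $t$ in both families. In $\bL$ it also contributes a top asterisk. In $\bK^+$ it contributes a top asterisk if $a<0$, the active point $t+a$ if $a>0$, and nothing more if $a=0$. So $j$ does not increase. It is preserved exactly when no $a$ vanishes and the right ends of the chords differ from each other and from all the $t$-coordinates. In that case the chords form a forest, so $c$ is preserved too. The components of this open subset of the cell of $\langle Z_{k_1},\dots,Z_{k_l}\rangle$ are the cells of the summands of $\langle IZ_{k_1},\dots,IZ_{k_l}\rangle$. The substitutions $a\mapsto t+a$ preserve orientation. Together with the description of the product, this gives~\eqref{formula}.\nbox

\section{Proof of Theorem~\ref{main}}\label{s10}
By Theorem~\ref{phi}, Proposition~\ref{functor} and Lemma~\ref{kunneth}, both maps in
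$$
\V(\bK)\wedge\V(\bL)\longrightarrow\V(\bK\times\bL)\longrightarrow\V(\bK^+)
$$
are equivalences compatible with the linking maps. Their composite is $\Phi^*$. It is a map of bialgebras by Proposition~\ref{hopf}, and it induces~\eqref{tourtchine} by Proposition~\ref{first}.

Substituting Proposition~\ref{loops} gives (i). Over a field, $\Phi^*$ gives an isomorphism of differential Hopf algebras $E_r(\bK)\otimes E_r(\bL)\to E_r(\bK^+)$. By Propositions~\ref{loops} and~\ref{first}, $E_r(\bL)$ is the Hopf algebra $H(\ZZ)$ with zero differential. This proves (ii).

For (iii), smash (i) with the Eilenberg--Mac~Lane spectrum $HG$. Like any $H\Z$-module, $W_k^\vee\wedge HG$ splits into Eilenberg--Mac~Lane spectra:
$$
W_k^\vee\wedge HG\simeq\bigvee_m\Sigma^{-m}H\bigl(\tilde H^m(W_k;G)\bigr).
$$
The summand indexed by $(k,m)$ contributes the spectral sequence of $\bK$ with coefficients in $\tilde H^m(W_k;G)$, with complexity raised by $k$ and total degree raised by $m$.\nbox

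\section{Some consequences. Upper diagonal}\label{s11}
Say that the filtration {\it splits up to order $n$} if each map $\V_{i-1}\to\V_i$, $i\leq n$, has a left homotopy inverse.

\begin{corollary}
{\rm(i)} Over any field and for each $r$, the differential $d_r$ vanishes for $Emb_d^+$ if and only if it vanishes for $Emb_d$.

{\rm(ii)} The filtration splits up to order $n$ for $Emb_d^+$ if and only if it does for $Emb_d$.

{\rm(iii)} For every prime $p$, the integral spectral sequence of $Emb_d^+$ contains a shifted copy of the mod $p$ spectral sequence of $Emb_d$ as a direct summand.\nbox
\end{corollary}

\noindent{\bf Proof:} Part (i) follows from Theorem~\ref{main}(ii). By Theorem~\ref{main}(i), $\V(Emb_d)$ is a filtered retract of $\V(Emb_d^+)$, and a splitting of the former gives one of the latter. This proves (ii). By~\cite[Section~10]{T}, the integral homology of $\ZZ$ in complexity $k$ with $j=k+1$ is $\Z/p$ for $k=p$ ($d$ even) or $k=2p$ ($d$ odd). This group is $\tilde H^{k(d-2)-1}(W_k;\Z)$, so Theorem~\ref{main}(iii) gives (iii).\nbox

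\medskip

The next statement contains~\cite[Theorem~10.2]{T}, whose proof is omitted there.

\begin{corollary}
For $d\geq3$ and any coefficients, every non-zero class of $H(\ZZ)$ gives a non-zero class of $E_\infty(Emb_d^+)$ and a non-zero cohomology class of $Emb_d^+$. These classes include the whole upper diagonal $E_1^{p,-(d-1)p-1}(Emb_d^+)$.\nbox
\end{corollary}

\noindent{\bf Proof:} The family $\bL$ is a homotopy retract of $\bK^+$, and its spectral sequence degenerates. So for the first assertion it suffices to show that the linking maps of $\bL$ are injective.

The fiber of $q\colon C_k(\bN_k)\to N_k$ over $m$ is the orthant $[0,\infty)^{S_m}$. Its compactly supported cohomotopy vanishes unless $S_m=\emptyset$. Hence $q_!\Sph$ is the extension by zero of the constant sheaf on $U(\bN_k)$, a space of finite homotopy type. So the linking map of $\bN_k$ is an isomorphism for $n\geq k$. A class in $H_*(\V_n(\bL);G)$ killed by the linking map therefore pulls back to zero on each $\bN_k$, $k\leq n$. It is zero by the proof of Proposition~\ref{loops}.

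The upper diagonal is the line $j=n+1$, where $n=-p$. Both $n$ and $j$ are additive in Theorem~\ref{main}(iii). In positive complexity $j-n\geq1$ on $\ZZ$. Also $j-n\geq2$ on $E_1(Emb_d)$, by~\cite[Remark~4.5 and Theorem~10.1(i)]{T}; this passes to all coefficients by the universal coefficient formula. Thus only the unit of the knot factor contributes to this line.\nbox

\begin{remark}{\rm
The Hopf structure in Theorem~\ref{main} cannot be strengthened to a double loop structure for all $d$. For odd $d\geq5$ the projection $Emb_d^+\to Emb_d$ does not preserve the Browder bracket~\cite[Theorem~2]{Sa}. We do not decide for which even $d$ the splitting~\eqref{sinha} can be delooped twice.\nbox}
\end{remark}

\begin{thebibliography}{99}
\bibitem{BN} D.~Bar-Natan, On the Vassiliev knot invariants, {\it Topology} 34 (1995), 423--472.
\bibitem{FM} W.~Fulton, R.~MacPherson, Categorical framework for the study of singular spaces, {\it Mem. Amer. Math. Soc.} 243 (1981).
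\bibitem{H} A.~Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.
\bibitem{LTV} P.~Lambrechts, V.~Turchin, I.~Voli\'c, The rational homology of spaces of long knots in codimension $>2$, {\it Geom. Topol.} 14 (2010), 2151--2187.
\bibitem{MS} A.~Marino, P.~Salvatore, Non collapse of the Sinha spectral sequence for knots in $\R^3$, arXiv:2504.16785.
\bibitem{Mo} S.~Moriya, Embedding calculus and Vassiliev spectral sequence, arXiv:2509.23766.
\bibitem{P} R.~Palais, Homotopy theory of infinite dimensional manifolds, {\it Topology} 5 (1966), 1--16.
\bibitem{RW} R.~Reis, M.~Weiss, Functor calculus and the discriminant method, arXiv:1103.1483.
\bibitem{Sa} P.~Salvatore, Knots, operads and double loop spaces, {\it Int. Math. Res. Not.} (2006); arXiv:math/0608490.
\bibitem{Si} D.~Sinha, Operads and knot spaces, {\it J. Amer. Math. Soc.} 19 (2006), 461--486.
\bibitem{Sn} V.~Snaith, A stable decomposition of $\Omega^nS^nX$, {\it J. London Math. Soc.} (2) 7 (1974), 577--583.
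\bibitem{T1} V.~Tourtchine, On the homology of the spaces of long knots, arXiv:math/0105140.
\bibitem{T} V.~Tourtchine, What is one-term relation for higher homology of long knots, {\it Mosc. Math. J.} 6 (2006), 169--194. Numbering follows arXiv:math/0510667.
\bibitem{V1} V.~Vassiliev, Cohomology of knot spaces, in {\it Theory of Singularities and its Applications}, Adv. Soviet Math. 1, AMS, 1990, 23--69.
\bibitem{V2} V.~Vassiliev, {\it Complements of Discriminants of Smooth Maps: Topology and Applications}, revised edition, AMS, 1994.
\bibitem{Vo} M.~Volpe, The six operations in topology, arXiv:2110.10212.
\end{thebibliography}

\end{document}
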